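\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\CGL}{\operatorname{CGL}}
\newcommand{\ACGL}{\operatorname{ACGL}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\BU}{\operatorname{BU}}

\begin{document}

\title{A short proof of the Bors--Wang theorem on cycle types of complete mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
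\maketitle

\begin{abstract}
Let $p$ be a prime. A theorem of Bors and Wang turns a complete mapping of $\IF_p^t$ into coset-wise affine complete mappings of $\IF_p^{d+t}$ with prescribed cycle types. Its difficult step is to write a linear automorphism $A$ as a product of two complete ones. We do this by making the underlying space a field and finding a value, other than $0$ and $1$, that $A(x)/x$ omits. The result is a short, self-contained proof of the full theorem, with no canonical forms, no induction on the dimension and no computer calculations.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background and main results}\label{subsec1P1}

Let $V$ be a finite vector space. A function $f:V\rightarrow V$ is a \emph{complete mapping of $V$}, or simply \emph{complete}, if both $f$ and $f+\id$ are bijective. The notion goes back to Mann's work on orthogonal Latin squares \cite{Man42}, and Hall and Paige \cite{HP55} studied it for general finite groups.

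The \emph{cycle type} of a permutation $\sigma$ of a finite set is the monomial $\CT(\sigma)=\prod_{\ell\geq1}x_{\ell}^{k_{\ell}}$, in which $k_{\ell}$ counts the $\ell$-cycles of $\sigma$. Bors and Wang \cite{BW22} realized many monomials as cycle types of complete mappings by means of the following class of functions.

\begin{definition}\label{cosetWiseDef}
Let $W$ be a subspace of an $\IF_p$-vector space $V$. We call $f:V\rightarrow V$ \emph{$W$-coset-wise $\IF_p$-affine} if on every coset of $W$, it agrees with some map $x\mapsto\varphi(x)+v$, where $v\in V$ and $\varphi$ is an endomorphism of $V$ with $\varphi(W)\subseteq W$. Both $\varphi$ and $v$ may depend on the coset.
\end{definition}

To state their theorem, we adopt their notation.

\begin{notation}\label{mainNot}
Let $d$ and $\ell$ be positive integers, $q$ a prime power and $p$ a prime.
\begin{enumerate}
\item For a set $X$ of permutations, $\CT(X)$ is the set of cycle types of its members.
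\item For a monomial $\gamma$, the \emph{blow-up} $\BU_{\ell}(\gamma)$ results from substituting $x_{\ell n}$ for each variable $x_n$.
\item $\GL_d(q)$ and $\AGL_d(q)$ are the groups of linear and of affine permutations of $\IF_q^d$. Their subsets of complete elements are $\CGL_d(q)$ and $\ACGL_d(q)$. Thus an affine map is complete exactly when its linear part is.
\item We put
\[
\Gamma(d,p,\ell):=
\begin{cases}
\CT(\ACGL_d(p)), & \text{if }\ell=1, \\
\CT(\AGL_d(p)), & \text{if }\ell\geq2\text{ and }(d,p)\neq(1,2),(1,3),(2,2), \\
\emptyset, & \text{if }\ell\geq2\text{ and }(d,p)=(1,2), \\
\{x_1^3,x_3\}, & \text{if }\ell\geq2\text{ and }(d,p)=(1,3), \\
\{x_1^4,x_2^2,x_1x_3\}, & \text{if }\ell\geq2\text{ and }(d,p)=(2,2).
\end{cases}
\]
\end{enumerate}
\end{notation}

The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Bors and Wang {\cite[Theorem 1.3]{BW22}}]\label{mainTheo}
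Fix a prime $p$, positive integers $d$ and $t$, and a $d$-dimensional subspace $W$ of $\IF_p^{d+t}$. Suppose that $\IF_p^t$ has a complete mapping of cycle type $x_1^{k_1}x_2^{k_2}\cdots x_{p^t}^{k_{p^t}}$, and choose $\gamma_{\ell,i}\in\Gamma(d,p,\ell)$ for all $1\leq\ell\leq p^t$ and $1\leq i\leq k_{\ell}$. Then
\[
\prod_{\ell=1}^{p^t}\prod_{i=1}^{k_{\ell}}\BU_{\ell}(\gamma_{\ell,i})
\]
is the cycle type of some $W$-coset-wise $\IF_p$-affine complete mapping of $\IF_p^{d+t}$.
\end{theorem}

The difficulty lies in one statement of linear algebra, our Proposition \ref{cglProp}: apart from three small pairs $(d,q)$, each $A\in\GL_d(q)$ is a product of two elements of $\CGL_d(q)$. We know of three earlier sources for this statement or parts of it.
\begin{enumerate}
\item Bors and Wang prove it in \cite[Proposition 3.1]{BW22}. For $q>2$, they count matrices. For $q=2$, they check the dimensions $3\leq d\leq6$ with GAP and then use induction and the primary rational canonical form. Four patterns of block sizes remain, which they divide into seven cases, most of them settled by explicit matrices.
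\item Larsen, Shalev and Tiep \cite[Theorem B]{LST20} show that in a sufficiently large finite simple transitive permutation group, each element is a product of two derangements. As noted in \cite{BW22}, this covers $q=2$ for large $d$, by way of character theory and algebraic geometry.
\item A ring satisfies the \emph{Goodearl--Menal condition} if for any two elements $x,y$, there is a unit $u$ such that $x-u$ and $y-u^{-1}$ are units. By results of L.~Wang \cite{Wan11} and Chen \cite{Che12}, a semilocal ring satisfies it if and only if it has no quotient $\IF_2$, $\IF_3$ or $M_2(\IF_2)$. Taking $x=-A$ and $y=-\id$ in $M_d(\IF_q)$ gives the factorization $A=(Au^{-1})u$. We cite this more general theorem for priority only, and have not examined its proofs.
\end{enumerate}

None of these results is used below. We identify $\IF_q^d$ with the field $\IF_{q^d}$ and look for a factor of the form $x\mapsto-cx$. Such a factor exists as soon as $A(x)/x$ omits two nonzero values. For $q>2$ this is automatic. For $q=2$ it suffices that one value is taken three times, and the main point of the proof is that we are free to choose the identification so as to make this happen.

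The quotients $A(x)/x$ are familiar in finite geometry as the directions determined by $A$, see R\'edei \cite{Red73}. Counting them is standard in the theory of scattered subspaces, see Blokhuis and Lavrauw \cite{BL00}. Our contribution is their use in proving Proposition \ref{cglProp}. The way in which that proposition leads to Theorem \ref{mainTheo} is due to Bors and Wang, and we only verify their construction more directly.

\subsection{Notation and conventions}\label{subsec1P2}

Functions act on the left, so $BC$ means ``first $C$, then $B$''. The opposite convention is used in \cite{BW22}, which makes no difference to the statements. The multiplicative group of a field $K$ is written $K^{\ast}$. Results from \cite{BW22} are numbered as in its arXiv version.

\subsection{Overview of the paper}\label{subsec1P3}

Section \ref{sec2} proves the factorization statement and deduces what we need about the sets $\Gamma(d,p,\ell)$. Section \ref{sec3} proves Theorem \ref{mainTheo}, and Section \ref{sec4} lists some other results of \cite{BW22} that the argument recovers. Beyond elementary linear algebra, we use only that $\IF_q$ has a simple field extension of each finite degree.

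\section{Products of complete linear maps}\label{sec2}

We begin with the factorization on which Theorem \ref{mainTheo} depends.

\begin{proposition}\label{cglProp}
Let $q$ be a prime power and $d$ a positive integer such that $(d,q)\neq(1,2),(1,3),(2,2)$. Then each $A\in\GL_d(q)$ is a product of two elements of $\CGL_d(q)$.
\end{proposition}

\begin{proof}
Identify $\IF_q^d$ with $K:=\IF_{q^d}$ through an $\IF_q$-linear bijection. Completeness does not refer to the multiplication of $K$, so we may use any such bijection. The choice will matter only in the last case below. Define
\[
\rho:K^{\ast}\rightarrow K^{\ast},\qquad x\mapsto\frac{A(x)}{x}.
\]
We claim that $A$ has the desired factorization provided that
\begin{equation}\label{omitEq}
\rho\text{ omits at least two elements of }K^{\ast}.
\end{equation}
Indeed, $\rho$ then omits some $c\in K^{\ast}$ with $c\neq1$. The invertible linear maps $B(x):=-cx$ and $C(x):=-c^{-1}A(x)$ satisfy $A=BC$. Both are complete, because for all $x\neq0$,
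\[
B(x)+x=(1-c)x\neq0\qquad\text{and}\qquad C(x)+x=\bigl(1-c^{-1}\rho(x)\bigr)x\neq0.
\]

Suppose first that $q>2$, so that $q^d\geq4$. Since $\rho(ax)=\rho(x)$ for all $a\in\IF_q^{\ast}$, every value of $\rho$ is taken at least twice. Hence $\rho$ omits at least $(q^d-1)/2>1$ elements of $K^{\ast}$, and (\ref{omitEq}) holds.

Now let $q=2$, so that $d\geq3$. As $\rho$ maps a finite set to itself, (\ref{omitEq}) holds whenever $\rho$ takes the same value at three points.
\begin{enumerate}
\item Case: $A^2+\id=0$. Then $(A+\id)^2=0$, so $\im(A+\id)\subseteq\ker(A+\id)$ and $\dim\ker(A+\id)\geq d/2>1$. Thus $A$ fixes at least three nonzero vectors, and $\rho$ equals $1$ at each of them.

\item Case: $A^2+A+\id=0$. Here we factor $A$ directly. The map $B:=A+\id$ satisfies $B^2=A$ and $B+\id=A$, so $B$ is complete and $A=BB$.

\item Case: $A^2+\id$ and $A^2+A+\id$ are both nonzero. A vector space is never the union of two proper subspaces, so some vector $v$ lies in the kernel of neither map. Every nonzero polynomial of degree at most $2$ over $\IF_2$ is a power of $X$ times a divisor of $X^2+1$ or of $X^2+X+1$. Since $A$ is invertible, it follows that $v,A(v),A^2(v)$ are linearly independent.

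Write $K=\IF_2(\theta)$. As $d\geq3$, the elements $1,\theta,\theta^2$ are linearly independent too. We may therefore choose the identification of $\IF_2^d$ with $K$ so that
\[
v=1,\qquad A(v)=\theta,\qquad A^2(v)=\theta^2.
\]
Then $A(x)=\theta x$ holds for $x=1$ and $x=\theta$, hence also for $x=1+\theta$. So $\rho$ equals $\theta$ at these three points.\qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{jordanEx}
Let $A\in\GL_3(2)$ have minimal polynomial $(X+1)^3$, and let $K=\IF_2(\theta)$ with $\theta^3=\theta+1$. The identification in Case 3 gives $A(1)=\theta$, $A(\theta)=\theta^2$ and $A(\theta^2)=1+\theta+\theta^2$. The values of $\rho$ at $1,\theta,\ldots,\theta^6$ are
\[
\theta,\ \theta,\ \theta^3,\ \theta,\ \theta^6,\ \theta^2,\ 1,
\]
so we may take $c=\theta^4$ or $c=\theta^5$.
\end{example}

Next, we pass to affine maps and to any number of factors, and we include the three excluded pairs.

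\begin{corollary}\label{cglCor}
For every prime $p$ and all positive integers $d$ and $\ell$, each $\gamma\in\Gamma(d,p,\ell)$ is the cycle type of a product of $\ell$ elements of $\ACGL_d(p)$.
\end{corollary}

\begin{proof}
For $\ell=1$ this is the definition, so let $\ell\geq2$. It suffices to find a map $x\mapsto A(x)+b$ of cycle type $\gamma$ such that $A$ is a product of $\ell$ elements of $\CGL_d(p)$, since $b$ can then be added to the leftmost factor. For $(d,p)=(1,2)$, there is no $\gamma$ to consider.
\begin{enumerate}
\item Case: $(d,p)\neq(1,2),(1,3),(2,2)$. Every $A\in\GL_d(p)$ is such a product. Indeed, Proposition \ref{cglProp} implies that $\CGL_d(p)$ has an element $D$, and also that $AD^{-(\ell-2)}=BC$ for some $B,C\in\CGL_d(p)$. Then $A=BCD^{\ell-2}$.
\item Case: $(d,p)=(1,3)$. The identity is complete, so we can take $A=\id=\id^{\ell}$. The maps $x\mapsto x$ and $x\mapsto x+1$ have the cycle types $x_1^3$ and $x_3$.
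\item Case: $(d,p)=(2,2)$. Identify $\IF_2^2$ with $\IF_4=\{0,1,\omega,\omega^2\}$. The multiplications by $\omega$ and by $\omega^2$ are complete. Products of $\ell$ factors from $\{\omega,\omega^2\}$ include $\omega^{\ell},\omega^{\ell+1},\omega^{\ell+2}$, hence all of $\IF_4^{\ast}$. The maps $x\mapsto x$, $x\mapsto x+1$ and $x\mapsto\omega x$ have the cycle types $x_1^4$, $x_2^2$ and $x_1x_3$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{mainTheo}}\label{sec3}

We use the construction of \cite[Section 4]{BW22}. Building a complete mapping from ones of a subgroup and its quotient is a classical device, see \cite{HP55}, and the cycle count is the one behind P\'olya's formula for wreath products \cite{Pol37}. Both are quickly verified from scratch.

\begin{proof}[Proof of Theorem \ref{mainTheo}]
After a linear change of coordinates, we may assume that $\IF_p^{d+t}=\IF_p^d\times\IF_p^t$ and $W=\IF_p^d\times\{0\}$. Let $g$ be a complete mapping of $\IF_p^t$ of the given cycle type, and for each $\ell$, number its $\ell$-cycles from $1$ to $k_{\ell}$. If $\zeta=(u_1,\ldots,u_{\ell})$ is the $i$-th of them, Corollary \ref{cglCor} provides $h_{u_1},\ldots,h_{u_{\ell}}\in\ACGL_d(p)$ such that
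\[
H_{\zeta}:=h_{u_{\ell}}\cdots h_{u_1}
\]
has cycle type $\gamma_{\ell,i}$. This defines $h_u$ for every $u\in\IF_p^t$. We show that
\[
f(w,u):=\bigl(h_u(w),g(u)\bigr)
\]
has the three required properties.

First, write $h_u(w)=A_u(w)+b_u$ with $A_u$ linear. On the coset $\IF_p^d\times\{u\}$, the function $f$ is the sum of the endomorphism $A_u\oplus0$, which maps $W$ into $W$, and the constant $(b_u,g(u))$. So $f$ is $W$-coset-wise $\IF_p$-affine.

Second, $f$ is bijective: from $f(w,u)$ we recover $u$ by inverting $g$, and then $w$ by inverting $h_u$. Since $g$ and all $h_u$ are complete, the same reasoning applies to
\[
(f+\id)(w,u)=\bigl((h_u+\id)(w),(g+\id)(u)\bigr).
\]
So $f$ is complete.

Third, each cycle of $f$ projects onto a cycle $\zeta=(u_1,\ldots,u_{\ell})$ of $g$, and then it meets $\IF_p^d\times\{u_1\}$. A point of this coset returns to the coset exactly when the number of steps is a multiple of $\ell$, and
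\[
f^{\ell}(w,u_1)=\bigl(H_{\zeta}(w),u_1\bigr).
\]
Hence the cycles of $f$ above $\zeta$ correspond bijectively to the cycles of $H_{\zeta}$, with all lengths multiplied by $\ell$. They contribute the factor $\BU_{\ell}(\CT(H_{\zeta}))=\BU_{\ell}(\gamma_{\ell,i})$ to $\CT(f)$. Multiplying over all $\zeta$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec4}

The argument in Section \ref{sec3} applies to every choice of complete affine maps $h_u$ whose products $H_{\zeta}$ have the prescribed cycle types. It therefore also proves the explicit form of the theorem, \cite[Theorem 4.5]{BW22}.

Proposition \ref{cglProp} was proved for all prime powers $q$, although only primes were needed. Negating both factors, as Bors and Wang do in \cite[Section 2]{BW22b}, gives \cite[Proposition 3.2]{BW22}: with the same three exceptions, each element of $\GL_d(q)$ is a product of two elements that fix no nonzero vector. In particular, the use of the factorization in \cite{BW22b}, to determine the group generated by the complete mappings of a finite field, no longer depends on the computer check in \cite{BW22}.

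\end{document}
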